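# A short proof that Lafont categories have coherent Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhard and Walch proved that every representably Σ-additive Lafont category is representably analytic. We give a short, self-contained proof. The main observation is that the object of degrees $D=\prod_{\mathbb N}I$ is always the cofree cocommutative comonoid on the tensor unit $I$. The analytic coalgebra is therefore the digging of $!I$. The axioms of Taylor expansion then follow from one identity, which says that cofree lifting commutes with currying.

## 1. Introduction

The main theorem of Ehrhard and Walch [EW25] is:

> Any representably Σ-additive Lafont category is a representably analytic category.

Its conclusion has two forms: an *analytic coalgebra* $D\to{!D}$, and an *analytic Taylor expansion* $\partial:{!S}\Rightarrow S!$, where $S=D\multimap-$. We construct both under the original hypotheses, so we do not rely on their equivalence.

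**Previous proofs.** Ehrhard [E] proved the first-order analogue, in which $D$ is a product of two copies of $I$. Lemay [L] derives differentiation from a free exponential in the additive case. In [EW25] the last step of the proof is short, but the theorem rests on three developments.

1. The object $D$ is shown to be a bimonoid by checking ten diagrams, mostly by composing with the injections $I\to D$ and computing with partial sums.
2. A coalgebra structure on $D$ is turned into an auxiliary law $!X\otimes D\to{!(X\otimes D)}$. Its axioms are proved by diagram chases, several imported from [E].
3. A calculus of mates transfers each axiom to $\partial$.

The most streamlined treatment I know is [EW26], which allows more general monoids of degrees. It organises the representable theory as a transport of symmetric monoid structures along strong functors. Its preliminaries still include mates and an isomorphism between the categories of comonoids and of $!$-coalgebras. Related work extends the theory to non-positive sums [TW] and characterises free exponentials using Taylor expansion [FA]. My comparison with [EW26], [TW] and [FA] is based on parts of those texts only.

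**What is new.**

- We prove that $D$ is the cofree comonoid on $I$, without assuming any exponential (Proposition 3). This replaces step 1. We compose with *projections* instead of injections, and the sums disappear: the comonoid laws become the monoid laws of $(\mathbb N,+)$, and comonoid maps into $D$ become geometric sequences.
- A single identity, (7) below, replaces steps 2 and 3. Six of the nine diagrams required of $\partial$ become one calculation.
- As by-products, $D\cong{!I}$ in the Lafont case with no finitarity assumption, and the exponential need only be free at the single object $I$ (Section 6).

**Credit.** The identity $\sum_n w_np_n=\mathrm{id}$ and the use of the multiplication of $D$ to build witnesses occur in [EW25] for another purpose. That paper also obtains $D\cong{!I}$, but as a *consequence* of analyticity, under an extra finitarity hypothesis. We reverse this order. Proposition 3 is modelled on the classical product-of-symmetric-powers formula for cofree comonoids (see [MTT]). That formula assumes that $\otimes$ preserves the product, which we do not assume.

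The proof of the main theorem uses only Mac Lane's coherence theorem and the elementary facts about comonoids recalled in §2.2.

## 2. Definitions and statement

The definitions are those of [EW25]. Throughout, $\mathcal L$ is a symmetric monoidal category with unit $I$ and symmetry $\gamma$. We suppress associators and unitors. An object also denotes its identity map. The expression $[i=j]f$ means $f$ if $i=j$ and $0$ otherwise.

### 2.1 Sums

A *Σ-monoid* is a nonempty set with a partial sum on countable families, subject to two axioms. A one-element family sums to its element. For every countable partition $(A_i)$ of $A$, with empty blocks allowed,
$$\sum_{a\in A}x_a=\sum_i\sum_{a\in A_i}x_a,$$
and either side is defined if the other is.

The empty sum is written $0$. Partitions into singletons and empty blocks show that reindexing, and inserting or deleting zeros, affect neither summability nor the sum.

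Suppose that the product $D=\prod_{n\in\mathbb N}I$ exists, with projections $p_n$. Suppose also that $-\otimes D$ has a right adjoint $S$. The category $\mathcal L$ is *representably Σ-additive* if it satisfies the four axioms below.

- **(mon)** Every hom-set is a Σ-monoid, and $0$ is absorbing for composition and for $\otimes$.

Define $w_n,u:I\to D$ by $p_kw_n=[k=n]\,\mathrm{id}$ and $p_ku=\mathrm{id}$. A *witness* of a sequence $(f_n:X\to Y)$ is a map $h:X\otimes D\to Y$ with $h(X\otimes w_n)=f_n$ for all $n$.

- **(epi)** For every $X$, the maps $X\otimes w_n$ are jointly epic.
- **(sum)** A sequence is summable if and only if it has a witness $h$. Its sum is then $h(X\otimes u)$.
- **(wit)** A family $(h_a:X\otimes D\to Y)_a$ is summable whenever $(h_a(X\otimes w_n))_{a,n}$ is.

Define $m:D\otimes D\to D$ and $\Delta:D\to D\otimes D$ by
$$p_nm=p_n\otimes p_n,\qquad \Delta w_n=\sum_{i+j=n}w_i\otimes w_j .$$
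Lemma 2 shows that $\Delta$ exists.

### 2.2 Lafont categories

*Comonoid* always means cocommutative comonoid. We write $e$ for the counit and $d$ for the comultiplication. The unit $I$ is a comonoid, and so is any tensor product of comonoids. Counits, comultiplications, symmetries and tensor products of comonoid maps are comonoid maps [F].

The category $\mathcal L$ is *Lafont* if every $X$ has a cofree comonoid $\mathrm{der}:{!X}\to X$. This means that every map $f:P\to X$ out of a comonoid has a unique comonoid map $f^\sharp:P\to{!X}$ with $\mathrm{der}\,f^\sharp=f$. As in [EW25], a model also has finite products, written $\&$.

The structure maps of the exponential are
$$
\begin{gathered}
!g=(g\,\mathrm{der})^\sharp,\qquad \mathrm{dig}=(\mathrm{id}_{!X})^\sharp,\qquad \mu^0=(\mathrm{id}_I)^\sharp,\\
\mu=(\mathrm{der}\otimes\mathrm{der})^\sharp:\ {!X}\otimes{!Y}\to{!(X\otimes Y)},\\
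s=\langle\mathrm{der}\otimes e,\ e\otimes\mathrm{der}\rangle^\sharp:\ {!X}\otimes{!Y}\to{!(X\mathbin{\&}Y)}.
\end{gathered}\tag{1}
$$
Here $s$ is the Seely isomorphism. Uniqueness of lifts gives, for any map $g$ and any comonoid map $h$,
$$!g\circ f^\sharp=(gf)^\sharp,\qquad f^\sharp h=(fh)^\sharp,\qquad \mathrm{dig}\circ f^\sharp=f^{\sharp\sharp}.\tag{2}$$

An *analytic coalgebra* is a $!$-coalgebra structure $\delta:D\to{!D}$ for which $p_0,\Delta,u,m,w_0$ are coalgebra morphisms. Here $I$ carries the structure $\mu^0$, and $D\otimes D$ carries $\mu(\delta\otimes\delta)$.

### 2.3 Taylor expansions

Write $\mathrm{ev}:SX\otimes D\to X$ for evaluation, and $\Lambda f:P\to SX$ for the currying of $f:P\otimes D\to X$. Put $\pi_n=\mathrm{ev}(SX\otimes w_n)$ and $\sigma=\mathrm{ev}(SX\otimes u)$.

An analytic category must first satisfy the following summability conditions.

- **(S1)** Composition and $\otimes$ preserve all existing sums in each variable.
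- **(S2)** The $\pi_n$ are jointly monic and have sum $\sigma$. A sequence is summable if and only if it has the form $(\pi_nf)_n$.
- **(S3)** A family $(g_a:X\to SY)_a$ is summable whenever $(\pi_ng_a)_{a,n}$ is.
- **(S4)** For every product $\prod_iX_i$, the sequence $(\prod_i\pi_n)_n$ is summable.

The axioms for $\partial$ mention $\kappa=\langle S\mathrm{pr}_1,S\mathrm{pr}_2\rangle:S(X\mathbin{\&}Y)\to SX\mathbin{\&}SY$, which is invertible because $S$ is a right adjoint. They also mention the maps determined by the following equations, which we construct in §5.1.

| Map | Defining equation |
|---|---|
| $\iota_0:X\to SX$ | $\pi_n\iota_0=[n=0]\,\mathrm{id}$ |
| $\theta:S^2X\to SX$ | $\pi_n\theta=\sum_{i+j=n}\pi_i\pi_j$ |
| $\ell:SX\to S^2X$ | $\pi_i\pi_j\ell=[i=j]\,\pi_i$ |
| $c:S^2X\to S^2X$ | $\pi_i\pi_jc=\pi_j\pi_i$ |
| $\psi:SX\otimes SY\to S(X\otimes Y)$ | $\pi_n\psi=\sum_{i+j=n}\pi_i\otimes\pi_j$ |

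Given a natural transformation $\partial:{!S}\Rightarrow S!$, define $\partial^k:{!S^k}\Rightarrow S^k!$ by $\partial^0=\mathrm{id}$, $\partial^1=\partial$ and $\partial^2_X=S\partial_X\circ\partial_{SX}$. Then $\partial$ is an *analytic Taylor expansion* if:

- **(T1)** $S\mathrm{der}\circ\partial=\mathrm{der}$ and $S\mathrm{dig}\circ\partial_X=\partial_{!X}\circ{!\partial_X}\circ\mathrm{dig}$.
- **(T2)** $\alpha_{!X}\circ\partial^k_X=\partial^r_X\circ{!\alpha_X}$ for each $\alpha:S^k\Rightarrow S^r$ among $\pi_0,\iota_0,\theta,c,\ell,\sigma$.
- **(T3)** $Ss\circ\psi\circ(\partial_X\otimes\partial_Y)=\partial_{X\&Y}\circ{!(\kappa^{-1})}\circ s$.

In [EW25], (T1) is called ∂-chain and (T3) is called ∂-&. The cases of (T2) are ∂-local ($\pi_0$), ∂-add ($\iota_0,\theta$), ∂-Schwarz ($c$), ∂-lin ($\ell$) and ∂-analytic ($\sigma$).

**Theorem 1** (Ehrhard–Walch). *Let $\mathcal L$ be a representably Σ-additive Lafont category.*

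1. *$(D,u,m,p_0,\Delta)$ is a bicommutative bimonoid, and $\delta=(\mathrm{id}_D)^\sharp$ is an analytic coalgebra.*
2. *Conditions (S1)–(S4) hold, and $\partial_X=\Lambda\big({!\mathrm{ev}}\circ\mu\circ({!SX}\otimes\delta)\big)$ is an analytic Taylor expansion.*

## 3. The object of degrees is cofree

In this section $\mathcal L$ is only assumed to be representably Σ-additive.

**Lemma 2.**

*(a) Condition (S1) holds.*

*(b) For each $k$, the maps $p_{i_1}\otimes\dots\otimes p_{i_k}:D^{\otimes k}\to I$ are jointly monic.*

*(c) The map $\Delta$ exists, and*
$$(p_i\otimes p_j)\Delta=p_{i+j}.\tag{3}$$

*Proof.* (a) Since $0$ is absorbing, we may pad with zeros and assume that the index set is $\mathbb N$. If $h$ is a witness of $(f_n)$, then $gh(g'\otimes D)$ is a witness of $(gf_ng')$, and $Z\otimes h$ is a witness of $(Z\otimes f_n)$. By (sum), these sequences have sums $g(\sum f_n)g'$ and $Z\otimes\sum f_n$. Symmetry handles the other variable of $\otimes$.

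(b) Composing with each $p_k$ shows that
$$m(D\otimes w_n)=w_np_n,\qquad m(D\otimes u)=\mathrm{id}_D.$$
So $m$ is a witness of $(w_np_n)$, and $\sum_nw_np_n=\mathrm{id}_D$. By (a), every $f:Y\to X\otimes D$ equals $\sum_n(X\otimes w_n)(X\otimes p_n)f$. Hence the maps $X\otimes p_n$ are jointly monic for every $X$. Apply this $k$ times.

(c) The map $\mathrm{id}_D$ is a witness of $(w_n)$, so $\sum_n w_n=u$. By (a) and the partition axiom,
$$u\otimes u=\sum_i\sum_jw_i\otimes w_j=\sum_n\ \sum_{i+j=n}w_i\otimes w_j .$$
The last sum over $n$ therefore has a witness, which is $\Delta$. Both sides of (3), composed with $w_n$, equal $[i+j=n]\,\mathrm{id}$. So (3) follows from (epi). ∎

For any comonoid $C$, the set $\mathcal L(C,I)$ is a monoid under the convolution $a*b=(a\otimes b)d$, with unit $e$.

**Proposition 3.** *$(D,p_0,\Delta)$ is a comonoid, and $p_1:D\to I$ makes it the cofree comonoid on $I$.*

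*Proof.* By Lemma 2(b), the comonoid laws may be checked after composing with projections. By (3), they become
$$p_{(i+j)+k}=p_{i+(j+k)},\qquad p_{i+j}=p_{j+i},\qquad p_{0+i}=p_i .$$
For the same reason, a map $f:C\to D$ is a comonoid map if and only if
$$p_0f=e\quad\text{and}\quad p_{i+j}f=(p_if)*(p_jf)\ \text{ for all }i,j.\tag{4}$$
This says exactly that $p_nf=(p_1f)^{*n}$ for all $n$. Since $D$ is a product, each $a:C\to I$ has exactly one such $f$ with $p_1f=a$, namely $\langle a^{*n}\rangle_{n}$. ∎

**Corollary 4.** *The maps $p_0,\Delta,\gamma_{D,D},u,w_0,m$ are comonoid maps.*

*Proof.* The first three are a counit, a comultiplication and a symmetry. The components of $u$ and $w_0$ are the powers of $\mathrm{id}_I$ and of $0$, so both maps satisfy (4). So does $m$, because $p_0\otimes p_0$ is the counit of $D\otimes D$ and
$$(p_i\otimes p_i)*(p_j\otimes p_j)=(p_i*p_j)\otimes(p_i*p_j)=p_{i+j}\otimes p_{i+j}.\qquad∎$$

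## 4. Proof of Theorem 1(1)

The triple $(D,u,m)$ is a commutative monoid, being a product of copies of the commutative monoid $I$. By Corollary 4, $D$ is a bimonoid.

For a comonoid $C$, put $\eta_C=(\mathrm{id}_C)^\sharp$. By (1) and (2):

- $\mathrm{der}\,\eta_C=\mathrm{id}$ and $\mathrm{dig}\,\eta_C=(\eta_C)^\sharp={!\eta_C}\circ\eta_C$, so $\eta_C$ is a coalgebra structure.
- $\eta_{C'}h=h^\sharp={!h}\circ\eta_C$ for every comonoid map $h:C\to C'$, so $h$ is a coalgebra morphism.
- $\eta_I=\mu^0$ and $\eta_{C\otimes C'}=\mu(\eta_C\otimes\eta_{C'})$.

Corollary 4 now says that $\delta=\eta_D$ is an analytic coalgebra. ∎

## 5. Proof of Theorem 1(2)

### 5.1 The structure of $S$

Condition (S1) is Lemma 2(a). Condition (S2) is the curried form of (epi) and (sum), with $\mathrm{ev}$ as the witness of $(\pi_n)$. Condition (S4) follows from (S2), because $\prod_i\pi_n$ is the composite of $\pi_n$ with the canonical isomorphism $\prod_iSX_i\cong S\prod_iX_i$.

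For (S3), pad with zeros so that $a$ ranges over $\mathbb N$, and write $g_a=\Lambda h_a$. By (wit), the sequence $(h_a)$ has a witness $H:X\otimes D\otimes D\to Y$. Then $\Lambda(H(X\otimes\gamma))$ is a witness of $(g_a)$.

For $f:P\otimes D^{\otimes k}\to X$, write $\Lambda^kf:P\to S^kX$ for its $k$-fold currying. By the Yoneda lemma, each $\varphi:D^{\otimes r}\to D^{\otimes k}$ induces $\varphi^*:S^k\Rightarrow S^r$ with
$$\varphi^*\circ\Lambda^kf=\Lambda^r\big(f(P\otimes\varphi)\big).\tag{5}$$
We have $\pi_n\Lambda f=f(P\otimes w_n)$ and $\pi_i\pi_j\Lambda^2f=f(P\otimes w_j\otimes w_i)$. It follows that the six maps in (T2) are
$$\pi_0=w_0^*,\quad\sigma=u^*,\quad\iota_0=p_0^*,\quad\theta=\Delta^*,\quad\ell=m^*,\quad c=\gamma_{D,D}^*.\tag{6}$$
The first two equalities hold by definition. For the other four, the defining equations of §2.3 follow from (S1) and, respectively,
$$
\begin{gathered}
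p_0w_n=[n=0]\,\mathrm{id},\qquad \Delta w_n=\sum_{i+j=n}w_j\otimes w_i,\\
m(w_j\otimes w_i)=[i=j]\,w_i,\qquad\gamma(w_j\otimes w_i)=w_i\otimes w_j .
\end{gathered}
$$

Finally, let
$$\rho=(P\otimes\gamma_{Q,D}\otimes D)(P\otimes Q\otimes\Delta):\ P\otimes Q\otimes D\to P\otimes D\otimes Q\otimes D,$$
and put $\psi=\Lambda((\mathrm{ev}\otimes\mathrm{ev})\rho)$. The formula for $\Delta w_n$ gives the defining equation of $\psi$. Naturality of $\rho$ in $P$ and $Q$ gives $\psi(\Lambda f\otimes\Lambda g)=\Lambda((f\otimes g)\rho)$.

### 5.2 Lifting commutes with currying

By (1) and (2), the map in Theorem 1(2) is $\partial_X=\Lambda\big((\mathrm{ev}(\mathrm{der}\otimes D))^\sharp\big)$. For every comonoid $P$ and every $f:P\otimes D\to X$,
$$\boxed{\ \partial\circ(\Lambda f)^\sharp=\Lambda(f^\sharp).\ }\tag{7}$$
Indeed, $(\Lambda f)^\sharp\otimes D$ is a comonoid map. So by (2), the uncurried left side is
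$$(\mathrm{ev}(\mathrm{der}\otimes D))^\sharp\circ\big((\Lambda f)^\sharp\otimes D\big)=\big(\mathrm{ev}(\Lambda f\otimes D)\big)^\sharp=f^\sharp .$$

Applying (7) $k$ times gives $\partial^k\circ(\Lambda^kf)^\sharp=\Lambda^k(f^\sharp)$ for $k=0,1,2$.

The identity of $!S^kX$ is $\mathrm{der}^\sharp$, which has the form $(\Lambda^kf)^\sharp$ with $P={!S^kX}$. It therefore suffices to check each axiom after composing with maps of this form. We use (2) and (7) throughout.

**Naturality.** For $g:X\to Y$, both $S{!g}\circ\partial$ and $\partial\circ{!Sg}$ send $(\Lambda f)^\sharp$ to $\Lambda((gf)^\sharp)$.

**(T1).** Both $S\mathrm{der}\circ\partial$ and $\mathrm{der}$ send $(\Lambda f)^\sharp$ to $\Lambda f$. For the second equation,
$$\partial\circ{!\partial}\circ\mathrm{dig}\circ(\Lambda f)^\sharp=\partial\circ\big(\Lambda(f^\sharp)\big)^\sharp=\Lambda(f^{\sharp\sharp})=S\mathrm{dig}\circ\partial\circ(\Lambda f)^\sharp .$$

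**(T2).** By (6) and Corollary 4, each of the six maps is $\varphi^*$ for a comonoid map $\varphi$. Then $P\otimes\varphi$ is a comonoid map, so (5) gives
$$\varphi^*\circ\partial^k\circ(\Lambda^kf)^\sharp=\Lambda^r\big(f^\sharp(P\otimes\varphi)\big)=\Lambda^r\big((f(P\otimes\varphi))^\sharp\big)=\partial^r\circ{!(\varphi^*)}\circ(\Lambda^kf)^\sharp .$$

**(T3).** Take comonoids $P,Q$ and maps $f:P\otimes D\to X$ and $g:Q\otimes D\to Y$. Define maps out of $P\otimes Q\otimes D$ by
$$f'=f(P\otimes e\otimes D),\qquad g'=g(e\otimes Q\otimes D).$$
Compose both sides of (T3) with $(\Lambda f)^\sharp\otimes(\Lambda g)^\sharp$. Since $\rho$ is a comonoid map, the left side becomes
$$\Lambda\big(s(f^\sharp\otimes g^\sharp)\rho\big)=\Lambda\big((\langle f\otimes e,\ e\otimes g\rangle\rho)^\sharp\big)=\Lambda\big(\langle f',g'\rangle^\sharp\big),$$
where the last step is the counit law of $D$. The right side becomes
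$$\partial\circ\big(\kappa^{-1}\langle\Lambda f',\Lambda g'\rangle\big)^\sharp=\partial\circ\big(\Lambda\langle f',g'\rangle\big)^\sharp=\Lambda\big(\langle f',g'\rangle^\sharp\big).$$

This completes the proof of Theorem 1. ∎

## 6. Two by-products

Let $q:{!I}\to D$ be the comonoid map with $p_1q=\mathrm{der}$, so that $p_nq=\mathrm{der}^{*n}$. In [EW25] an exponential is called *finitary* if $q$ is monic, and $q$ is shown to be invertible in finitary representably analytic categories. In the Lafont case the finitarity hypothesis is automatic.

**Corollary 5.** *In every representably Σ-additive Lafont category, $q$ is an isomorphism. It identifies $\mathrm{dig}_I$ with the analytic coalgebra $\delta$.*

*Proof.* Both $!I$ and $D$ are cofree on $I$, so $q$ is a comonoid isomorphism. By Section 4 it is a coalgebra morphism from $\eta_{!I}=\mathrm{dig}_I$ to $\eta_D=\delta$. ∎

This gives an interpretation of the proof. The object $SX\cong{!I}\multimap X$ consists of nonlinear functions $x(t)$ of one scalar. By (7), the Taylor functor $g\mapsto Sg\circ\partial$ acts on them by postcomposition with $g$. The six maps in (6) are changes of variable: evaluation at $0$, evaluation at $1$, adding a dummy variable, identifying two variables, substituting a product, and exchanging two variables. Axiom (T2) says that changes of variable commute with postcomposition.

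The argument also applies to exponentials that are not free.

**Theorem 6.** *Let $\mathcal L$ be representably Σ-additive, with finite products and an arbitrary resource comonad $!$ in the sense of Seely categories. If $q:{!I}\to D$ is invertible, then $\mathcal L$ has an analytic coalgebra and an analytic Taylor expansion.*

*Proof.* We use the following standard facts [M, §7].

- The $!$-coalgebras form a cartesian category, with product $\otimes$ and terminal object $I$. Thus every coalgebra is a comonoid, and every coalgebra morphism is a comonoid map.
- Every $f:P\to X$ out of a coalgebra has a unique lift to a coalgebra morphism $f^\sharp:P\to{!X}$. Formulas (1) and (2) hold for these lifts, with $h$ a coalgebra morphism.

Transport the coalgebra structure of $!I$ to $D$ along $q$. Since $q$ is a comonoid isomorphism, the induced comonoid is $(D,p_0,\Delta)$. So $p_0$, $\Delta$ and $\gamma_{D,D}$ are coalgebra morphisms.

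If $P$ is a coalgebra and $h:P\to D$ is a comonoid map, then $h=q\circ(p_1h)^\sharp$ by Proposition 3. Hence $h$ is a coalgebra morphism. By Corollary 4 this applies to $u$, $w_0$ and $m$, so $D$ is an analytic coalgebra.

Section 5 now applies unchanged, with "coalgebra" in place of "comonoid". ∎
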